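\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Kc}{\mathcal K}
\newcommand{\rr}{\mathsf r}
\newcommand{\tr}{\mathsf t}
\newcommand{\p}{\partial}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Cloaking in conformal shells]{Cloaking due to anomalous localized resonance in conformal shells of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A shell of permittivity $-1+i\delta$ may cloak nearby sources as $\delta\to0$. For confocal ellipses with elliptic radii $\rho_i<\rho_e\le3\rho_i$, the critical radius of this cloaking (CALR) is known to be $(3\rho_e-\rho_i)/2$. We prove that the same formula holds for the equipotential shells of every planar continuum, and that the constant $3$ is optimal. More generally, a critical curve exists whenever the conformal map of an annulus onto the shell extends univalently by half its width on each side, and neither half can be reduced. If the inner extension is strictly wider, and also for all confocal ellipses, we characterize the weakly cloaked sources, prove CALR without a gap condition for sources of small support, and construct a smooth source for which only weak CALR occurs. The proofs combine the area inequality with the fact that the shell reflects and transmits Fourier modes contractively.
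\end{abstract}
\maketitle

\section{Introduction}

We first state the problem. Let $D$ and $\Omega$ be bounded Jordan domains in $\mathbb R^2=\C$ with analytic boundaries and $\overline D\subset\Omega$. For $0<\delta\le1$, let the permittivity $\epsilon_\delta$ be $-1+i\delta$ in the shell $\Sigma=\Omega\setminus\overline D$ and $1$ elsewhere. A \emph{source} is a distribution $f$ with zero total charge and compact support in $\C\setminus\overline\Omega$. Its Newtonian potential is denoted by $F$. Consider
\begin{equation}\label{pde}
\nabla\cdot\epsilon_\delta\nabla V_\delta=f\quad\text{in }\C,\qquad V_\delta(x)\to0\quad\text{as }|x|\to\infty .
\end{equation}
By the Lax--Milgram theorem there is a unique solution for which $V_\delta-F$ has finite Dirichlet integral. The dissipated power is
$$E_\delta=\delta\int_\Sigma|\nabla V_\delta|^2dx .$$
\emph{Cloaking due to anomalous localized resonance} (CALR) takes place if, for some $a$,
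\begin{equation}\label{calr}
E_\delta\to\infty\qquad\text{and}\qquad V_\delta(x)/\sqrt{E_\delta}\to0\quad\text{for }|x|>a
\end{equation}
as $\delta\to0$. In that case the source, rescaled to supply unit power, cannot be seen from afar. We speak of \emph{weak} CALR if \eqref{calr} holds along some sequence $\delta\to0$.

The resonance was found in \cite{NMM} and the cloaking effect in \cite{MN}; see \cite{MM} for a review. Ammari et al.\ \cite{ACKLM} described $E_\delta$ through the spectrum of a Neumann--Poincar\'e type operator and treated general sources for concentric disks. Chung, Kang, Kim and Lee \cite{CKKL} computed this spectrum for confocal ellipses of elliptic radii $\rho_i<\rho_e$. They obtained the critical radius $(3\rho_e-\rho_i)/2$ for $\rho_e\le3\rho_i$ and $2(\rho_e-\rho_i)$ for $\rho_e>3\rho_i$. The power is bounded for sources beyond this radius, and weak CALR occurs if $F$ does not extend harmonically up to it. In both papers CALR itself requires a gap condition on the Fourier coefficients of $F$. Whether a source can be weakly cloaked without being cloaked is left open in \cite{CKKL}.

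Several results are available for other shapes. Kohn, Lu, Schweizer and Weinstein \cite{KLSW} estimated the power for non-circular cores in a disk, and Yu and Lim \cite{YL} treated eccentric disks. The closest general result is Nguyen's theory of doubly complementary media \cite{Ng}. To compare it with ours, let $\Psi$ map an annulus of logarithmic width $d$ conformally onto $\Sigma$. If $\Psi$ extends univalently by the \emph{full} width $d$ on both sides, a change of variables makes the structure doubly complementary, and the critical curve can be read off from \cite{Ng} (where the problem is posed in a bounded domain). Recently Alexopoulos \cite{Al} classified the response to a dipole for $\Psi(w)=w+\varepsilon w^{-2}$, under a smallness condition which forces an inner extension wider than $2d/3$. He also allows the real part of the permittivity to be detuned from $-1$, which we do not consider.

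The purpose of this paper is to find the optimal width of the extension, which turns out to be $d/2$ on each side. With this width there is a critical curve, lying at conformal distance $d/2$ from the shell whatever its shape (Theorems \ref{main} and \ref{endpoint}). With a smaller width on either side, there are shells which cloak no source at all (Theorem \ref{wp}). The natural generalization of confocal ellipses is an \emph{equipotential shell} $\{\rho_i<g<\rho_e\}$, where $\rho_i>0$ and $g$ is the Green function, with pole at infinity, of the exterior of a continuum. For these shells our results say the following.
\begin{quote}
\emph{If $\rho_e\le3\rho_i$, then the curve $g=(3\rho_e-\rho_i)/2$ is critical for every continuum. If $\rho_e>3\rho_i$, then for some continuum the power is unbounded for every source, however remote, whose potential is not constant in $\Omega$.}
\end{quote}
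The second statement is Theorem \ref{thick}. It shows that the result of \cite{CKKL} for thick shells is particular to the ellipse.

Theorem \ref{main} also sharpens the conclusions of \cite{CKKL} for ellipses of any thickness. It gives necessary and sufficient conditions for weak CALR and for CALR, removes the gap condition for sources of small support, and answers the question mentioned above.

We do not compute any spectrum. The core and the exterior enter only through the area inequality, which is a form of Grunsky's inequality \cite{Po}. Grunsky coefficients were used for transmission problems in \cite{JL,CLS,Al}, and \cite{Al} also compares the power with that of a circular problem. What removes the smallness assumptions here is that the shell, together with two collars of width $d/2$, acts on Fourier amplitudes as an exact contraction for every $\delta$.

Section \ref{sec2} introduces the coordinates and the area inequalities. In section \ref{sec3} we characterize the power. The main theorem is stated and proved in section \ref{sec4}, and section \ref{sec5} contains the counterexamples.

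\section{Conformal coordinates and area inequalities}\label{sec2}

Let $\Psi$ map $\{e^{\rho_i}<|w|<e^{\rho_e}\}$ conformally onto $\Sigma$, the inner circle corresponding to $\p D$. We use the coordinates $x=\Psi(e^{\rho+i\omega})$ and put
$$d=\rho_e-\rho_i,\qquad \rho_\flat=\rho_i-\frac d2,\qquad \rho_*=\rho_e+\frac d2=\frac{3\rho_e-\rho_i}2 .$$
For $0\le\sigma\le1$ we introduce the collar condition
\begin{quote}
C[$\sigma$]: $\Psi$ extends to a bounded univalent function on $\rho_\flat-\sigma d/2<\rho<\rho_*$.
\end{quote}
Under this condition the level curves of $\rho$ are nested. Let $U_\rho$ be their interiors and let $U=\bigcup_{\rho<\rho_*}U_\rho$. No regularity of $\p U$ is assumed. We fix $a$ with $\overline U\cup\supp f\subset\{|x|<a\}$.

An equipotential shell is one for which $\Psi(w)=cw+O(1)$ is univalent in $|w|>1$ and $\rho_i>0$. It satisfies C[0] if $\rho_e\le3\rho_i$, and C[$\sigma$] for some $\sigma>0$ if $\rho_e<3\rho_i$. Confocal ellipses correspond to $\Psi(w)=c(w+w^{-1})$. Also, \emph{every} bounded simply connected domain occurs as $U$ for a shell satisfying C[1]: take its Riemann map for $\Psi$, and $\rho_*=0$.

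Sequences are indexed by $n\in\mathbb Z\setminus\{0\}$, they are multiplied termwise, and $\|\cdot\|$ is the $\ell^2$ norm. We write $A\lesssim B$ if $A\le CB$ with $C$ independent of $\delta$ and $n$, and $A\approx B$ if $A\lesssim B\lesssim A$. Let
$$\lambda_n=e^{-|n|d},\qquad e_n(\omega)=(2\pi|n|)^{-1/2}e^{in\omega}.$$
A harmonic function with no net flux through the level curves has the form $u=c+\sum(p_ne^{|n|\rho}+q_ne^{-|n|\rho})e_n$, and on each level curve
\begin{equation}\label{flux}
\Re\int\bar u\,\p_\rho u\,d\omega=\sum_n\big(|p_n|^2e^{2|n|\rho}-|q_n|^2e^{-2|n|\rho}\big).
\end{equation}
This applies to $F$ and $V_\delta$. With unimportant constants $c$, we write
\begin{align}
F&=c+\sum\big(\gamma_ne^{|n|(\rho-\rho_*)}+\beta_ne^{|n|(\rho_*-\rho)}\big)e_n&&\text{near }\p\Omega,\label{Fexp}\\
V_\delta&=c+\sum\big(Z^e_ne^{|n|(\rho-\rho_*)}+Y^e_ne^{|n|(\rho_*-\rho)}\big)e_n&&\text{just outside }\p\Omega,\label{Vout}\\
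V_\delta&=c+\sum\big(Z^i_ne^{|n|(\rho_\flat-\rho)}+Y^i_ne^{|n|(\rho-\rho_\flat)}\big)e_n&&\text{just inside }\p D.\label{Vin}
\end{align}
Thus $Y=(Y^e,Y^i)$ describes the modes which decay away from the shell, and $Z=(Z^e,Z^i)$ those which grow. Their values on the interfaces, $y=\lambda^{-1/2}Y$ and $z=\lambda^{1/2}Z$, are square summable. The function $V_\delta-F$ is harmonic outside $\overline\Omega$, with amplitudes
$$X:=Z^e-\gamma\qquad\text{and}\qquad Y^e-\beta .$$

\begin{lemma}\label{area}
Assume {\rm C[$\sigma$]}. Then $\|\beta\|\le\|\lambda^2\gamma\|<\infty$ and
\begin{equation}\label{inner}
\|Z^i\|\le\|\lambda^{\sigma/2}Y^i\| .
\end{equation}
Moreover, there are contractions $G_i,G_e$ of $\ell^2$ and a compact operator $\Kc$ from $\ell^2$ to $L^\infty(\{|x|\ge a\})$, all independent of $\delta$, such that
$$Z^i=G_iY^i,\qquad X=G_e(Y^e-\beta),\qquad (V_\delta-F)|_{|x|\ge a}=\Kc(Y^e-\beta).$$
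\end{lemma}

\begin{proof}
If $u$ is harmonic in $D$, then \eqref{flux} equals $\int_{U_\rho}|\nabla u|^2\ge0$. Letting $\rho\downarrow\rho_\flat$ with $u=F$ gives $\|\lambda^{-2}\beta\|\le\|\lambda^2\gamma\|$. Letting $\rho\downarrow\rho_\flat-\sigma d/2$ with $u=V_\delta$ gives $\|\lambda^{-\sigma/2}Z^i\|\le\|\lambda^{\sigma/2}Y^i\|$.

Next let $v$ be harmonic outside $\overline\Omega$, with finite Dirichlet integral and $v(\infty)=0$. Let $X(v)$ and $Y(v)$ be its growing and decaying amplitudes, normalized as in \eqref{Vout}. Now \eqref{flux} equals $-\int_{\C\setminus U_\rho}|\nabla v|^2$, and $\rho\uparrow\rho_*$ gives
$$\|X(v)\|^2+\int_{\C\setminus U}|\nabla v|^2=\|Y(v)\|^2 .$$
So $Y(v)\mapsto X(v)$ is a linear contraction, and $Y(v)\mapsto v|_{|x|\ge a}$ is compact by Montel's theorem. Extend these maps to the closure of their domain, and by zero on its orthogonal complement. This defines $G_e$ and $\Kc$. The operator $G_i$ is obtained in the same way from harmonic functions in $D$.
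\end{proof}

\section{A characterization of the power on conformal shells}\label{sec3}

Put $\epsilon=-1+i\delta$ and $\eta=(1+\epsilon)/(1-\epsilon)=i\delta/(2-i\delta)$. Then $|\eta|\approx\delta$, $|\eta|^2\le1/5$ and $\Re\eta=-|\eta|^2$. Hence, for real $c$ in a compact subset of $(-1,1)$,
\begin{equation}\label{eta}
|\eta+c|^2=|\eta|^2(1-c)^2+c^2(1-|\eta|^2)\approx(\delta+|c|)^2 .
\end{equation}
Let $J$ interchange the components $e$ and $i$, and define the weight
$$W_n=\frac{\sqrt{\delta\lambda_n}}{\delta+\lambda_n}\le\frac12 .$$
The following lemma does not use the collar condition.

\begin{lemma}\label{shell}
We have $E_\delta\approx\|WZ\|^2$ and $Y=SZ$, where $S=\rr+\tr J$ and
$$\rr=\frac{\lambda(1-\lambda^2)\eta}{\eta^2-\lambda^2},\qquad \tr=\frac{\lambda^2(1-\eta^2)}{\lambda^2-\eta^2}.$$
For every $n$ and $\delta$, the $2\times2$ matrix $S_n$ is a contraction, and
\begin{equation}\label{Sest}
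|\rr_n|\le\frac23,\qquad|\rr_n|\lesssim W_n^2,\qquad|S_n|\lesssim\frac{\lambda_n}{\delta+\lambda_n},\qquad|S_n-J|\lesssim\frac{\delta}{\delta+\lambda_n}.
\end{equation}
\end{lemma}

\begin{proof}
There is no flux through $\p D$, so the zeroth mode of $V_\delta$ is constant in the shell. The $n$th mode has boundary values $x=y+z$. We split pairs into even and odd parts, $x^\pm=(x^e\pm x^i)/\sqrt2$. In the coordinates $(\rho,\omega)$, the Dirichlet-to-Neumann map of the shell multiplies $x^\pm$ by $|n|\Lambda^\pm$, where $\Lambda^\pm=(1\mp\lambda)/(1\pm\lambda)\approx1$. Continuity of the flux therefore reads $z^\pm-y^\pm=\epsilon\Lambda^\pm(y^\pm+z^\pm)$, that is,
\begin{equation}\label{trans}
(\eta+\lambda J)y=(1+\lambda\eta J)z .
\end{equation}
By \eqref{eta}, $|x^\pm|=|(1+\eta)(1\pm\lambda)z^\pm/(\eta\pm\lambda)|\approx|z^\pm|/(\delta+\lambda)$. Thus
$$E_\delta=\delta\sum_{n,\pm}\Lambda_n^\pm|x_n^\pm|^2\approx\|WZ\|^2 .$$

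It also follows from \eqref{trans} that $Y^\pm=S^\pm Z^\pm$ with $S^\pm=\lambda(1\pm\lambda\eta)/(\eta\pm\lambda)=\rr\pm\tr$. Using $\Re\eta=-|\eta|^2$ we find
$$1-|S^\pm|^2=\frac{|\eta|^2(1-\lambda^2)(1\mp\lambda)^2}{|\eta\pm\lambda|^2}\ge0,\qquad S^\pm\mp1=\mp\frac{\eta(1-\lambda^2)}{\eta\pm\lambda}.$$
So $S_n$ is a contraction, and the last three bounds in \eqref{Sest} follow from \eqref{eta}. Finally, \eqref{eta} gives $|\eta\pm\lambda|^2\ge2|\eta|\lambda(1\mp\lambda)(1-|\eta|^2)^{1/2}$. Hence $|\rr|^2\le\frac14(1-|\eta|^2)^{-1}\le\frac5{16}$.
\end{proof}

We compare $E_\delta$ with two quantities which depend only on the coefficients of the source:
$$\Ec_\delta=\sum_n\frac{\delta\lambda_n|\gamma_n|^2}{(\delta+\lambda_n)^2},\qquad\Rc_\delta=1+\sum_n\frac{\lambda_n^{2+\sigma}|\gamma_n|^2}{(\delta+\lambda_n)^2}.$$

\begin{proposition}\label{compare}
Assume {\rm C[$\sigma$]} with $\sigma>0$. Then
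$$E_\delta\lesssim\Ec_\delta+\Rc_\delta\qquad\text{and}\qquad\Ec_\delta\lesssim E_\delta+\Rc_\delta .$$
If $\Rc_\delta/\Ec_\delta\to0$ along a sequence $\delta\to0$, then \eqref{calr} holds along that sequence.
\end{proposition}

\begin{proof}
Let $\theta=e^{-\sigma d/2}<1$, which is the norm of multiplication by $\lambda^{\sigma/2}$. By Lemma \ref{area}, $X$ and $Z^i$ belong to $\ell^2$.

\emph{Upper bound.} Let $(\tilde Y^e,\tilde Y^i)=S(X,Z^i)$, so that $Y^e=\rr\gamma+\tilde Y^e$ and $Y^i=\tr\gamma+\tilde Y^i$. Put $p=\|\tilde Y^e\|$, $q=\|\tilde Y^i\|$ and
$$A=\|\rr\gamma\|+\|\beta\|+\|\lambda^{\sigma/2}\tr\gamma\|\lesssim(\Ec_\delta+\Rc_\delta)^{1/2}.$$
Lemma \ref{area} gives $\|X\|\le p+A$ and $\|Z^i\|\le\theta q+A$. Since $S$ is a contraction, $p^2+q^2\le(p+A)^2+(\theta q+A)^2$, and so
$$(1-\theta^2)q^2\le2A(p+q)+2A^2 .$$
Moreover $p\le\frac23\|X\|+\|Z^i\|$, whence $p\le3q+5A$. It follows that $p+q\lesssim A$. Therefore $E_\delta\lesssim\|W\gamma\|^2+\|X\|^2+\|Z^i\|^2\lesssim\Ec_\delta+\Rc_\delta$.

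\emph{Lower bound.} We have $\|\rr Z\|\lesssim\sqrt{E_\delta}$, and Lemma \ref{area} yields
\begin{align}
\|X\|&\le\|Y^e-\beta\|\le\|\rr Z^e\|+\|Z^i\|+\|\beta\|,\notag\\
\|Z^i\|&\le\|\lambda^{\sigma/2}\tr\gamma\|+\|\lambda^{\sigma/2}\tr X\|+\|\lambda^{\sigma/2}\rr Z^i\|.\label{loop}
\end{align}
The middle term on the right of \eqref{loop} is at most $\theta\|X\|$. Hence
\begin{equation}\label{bdd}
\|X\|+\|Z^i\|+\|Y^e-\beta\|\lesssim(E_\delta+\Rc_\delta)^{1/2},
\end{equation}
and $\sqrt{\Ec_\delta}\le\|WZ^e\|+\|X\|$ gives the second estimate.

\emph{Far field.} If $\Rc_\delta/\Ec_\delta\to0$, then $E_\delta\approx\Ec_\delta\to\infty$ and $\Rc_\delta=o(E_\delta)$. Divide $X$, $Z^i$ and $Y^e-\beta$ by $\sqrt{E_\delta}$. By \eqref{bdd} the quotients are bounded; let $\hat X,\hat Z,\hat Y$ be their weak limits along a subsequence. Then $\hat X=G_e\hat Y$. For fixed $n$ we have $\tr_n\to1$ and $|\rr_nZ^e_n|\lesssim W_n\sqrt{E_\delta}=o(\sqrt{E_\delta})$, so $\hat Y=\hat Z$.

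The first and third terms on the right of \eqref{loop} are $o(\sqrt{E_\delta})$, the third because $\sup_n\lambda_n^{\sigma/2}W_n\to0$. The multiplier $\lambda^{\sigma/2}\tr$ converges in norm to the compact multiplier $\lambda^{\sigma/2}$. Thus
$$\|\hat Z\|\le\|\lambda^{\sigma/2}\hat X\|\le\theta\|\hat Y\|=\theta\|\hat Z\|,$$
and $\hat Y=0$. So $(Y^e-\beta)/\sqrt{E_\delta}\to0$ weakly. Since $\Kc$ is compact, $V_\delta/\sqrt{E_\delta}\to0$ uniformly on $|x|\ge a$.
\end{proof}

Confocal ellipses admit the same description with no restriction on the thickness. The next lemma restates the computation of \cite{CKKL}; we include a proof which covers all cases.

\begin{lemma}\label{ellipse}
Let the interfaces be confocal ellipses, and replace $d$ by
$$d_*=\max\{\rho_e-\rho_i,\ 2(\rho_e-2\rho_i)\}$$
in the definitions of $\rho_*=\rho_e+d/2$, $U$, $\lambda$, $\gamma$ and $\Ec_\delta$. Then $E_\delta\approx\Ec_\delta$, and $V_\delta-F$ is uniformly bounded on $\rho\ge\rho_e+d_*$. In particular, Proposition \ref{compare} holds with $\Rc_\delta=1$.
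\end{lemma}

\begin{proof}
Use \eqref{trans} in the basis $\cos n\omega$, $\sin n\omega$, writing $\mu=e^{-n(\rho_e-\rho_i)}$ for the old $\lambda_n$. Harmonic functions in $D$ are series in $\cosh n\rho\cos n\omega$ and $\sinh n\rho\sin n\omega$, so $z^i=\kappa y^i$ with $\kappa=\pm e^{-2n\rho_i}$. As $V_\delta-F$ has no growing modes, $z^e$ is the growing amplitude of $F$ on $\p\Omega$. Solving \eqref{trans} gives
$$x^i=\frac{(1+\kappa)\mu(\eta^2-1)}{\Delta}z^e,\qquad x^e=\frac{(1+\eta)[\eta(1+\kappa\mu^2)-\kappa-\mu^2]}{\Delta}z^e,$$
where $\Delta=\eta^2-\kappa(1-\mu^2)\eta-\mu^2$. The roots of this quadratic in $\eta$ lie in a compact subset of $(-1,1)$. Their moduli are comparable to $m=\mu+|\kappa|$ and to $\mu^2/m\approx e^{-nd_*}$. By \eqref{eta},
$$|x^i|+|x^e|\approx\frac{(\delta+m)|z^e|}{|\Delta|}\approx\frac{|z^e|}{\delta+e^{-nd_*}}.$$
Both assertions follow, since $E_\delta\approx\delta\|x\|^2$ and $z^e$ decays exponentially in $n$.
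\end{proof}

\section{CALR on conformal shells}\label{sec4}

For the coefficients in \eqref{Fexp} define
$$\alpha=\max\Big\{0,\ \limsup_{|n|\to\infty}\frac{\log|\gamma_n|^2}{|n|d}\Big\}.$$
Then $\alpha<1$, because $F$ is harmonic near $\overline\Omega$. For $\rho_e<\rho<\rho_*$, the function $F|_\Omega$ extends harmonically to $U_\rho$ exactly when $\rho\le\rho_*-\alpha d/2$. In particular, it extends to $U$ if and only if $\alpha=0$. We can now state the main theorem.

\begin{theorem}\label{main}
Assume {\rm C[$\sigma$]} with $0<\sigma\le1$. Alternatively, let the interfaces be any confocal ellipses, with $d$ replaced by $d_*$ and $\sigma=1$.
\begin{itemize}
\item[(i)] If $(\gamma_n)$ is bounded, then $E_\delta$ is bounded. This is the case if $\supp f\cap\overline U=\emptyset$.
\item[(ii)] If $(\gamma_n)$ is unbounded, then weak CALR takes place and
$$\limsup_{\delta\to0}\frac{\log E_\delta}{\log(1/\delta)}=\alpha .$$
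This is the case if $F$ does not extend harmonically to $U$.
\item[(iii)] Suppose that $\alpha<\sigma$, which is automatic if $\sigma=1$. Then CALR takes place if and only if
\begin{equation}\label{crit}
\lim_{N\to\infty}\sum_ne^{-d\,||n|-N|}|\gamma_n|^2=\infty .
\end{equation}
\item[(iv)] Every compact set $K\subset U\setminus\overline\Omega$ of logarithmic capacity zero, in particular every finite set, has a neighborhood $\Nc$ with the following property. If $\supp f\cap U\subset\Nc$ and $F$ does not extend harmonically to $U$, then CALR takes place. When $\supp f\subset\Nc$, the last hypothesis just means that $F\not\equiv0$ in $\Omega$.
\item[(v)] There is a source $f\in C_c^\infty(U\setminus\overline\Omega)$ for which weak CALR takes place but $\liminf_{\delta\to0}E_\delta<\infty$.
\end{itemize}
\end{theorem}

The critical curve persists at the endpoint $\sigma=0$.

\begin{theorem}\label{endpoint}
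Assume {\rm C[0]}.
\begin{itemize}
\item[(i)] If $f$ is supported in the unbounded component of $\C\setminus\overline U$, then $E_\delta$ is bounded.
\item[(ii)] If $F$ does not extend harmonically to $U$, then $\limsup_{\delta\to0}E_\delta=\infty$. If the shell is equipotential, then weak CALR takes place.
\end{itemize}
\end{theorem}

Some remarks are in order. For ellipses, $|\gamma_n|^2+|\gamma_{-n}|^2\approx ne^{2n\rho_*}(|F_n^+|^2+|F_n^-|^2)$ in the notation of \cite{CKKL}. A gap condition bounds a single term of the sum in \eqref{crit} from below. By (iv) no such condition is needed for small sources, and by (v) it cannot be dropped for all sources.

Two points are not settled here. We have no exact criterion for CALR when $\alpha\ge\sigma$, although (i), (ii) and (iv) cover this range. When $\sigma=0$, we prove the decay of the normalized far field only for equipotential shells.

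Part (iv) rests on a lower bound for the tails of a power series. Its proof adapts the argument behind Ostrowski's overconvergence theorem; see \cite[Ch.~11]{Re}.

\begin{lemma}\label{tail}
Let $0<r_e<r_1<r_*$ and $\tau>0$, and let $K\subset\{r_e<|w|<r_1\}$ be compact of capacity zero. There is a neighborhood $\Nc$ of $K$, contained in a finite union of disjoint closed disks in this annulus, with the following property. Suppose that $\varphi=\sum c_nw^n$ is holomorphic in $\{|w|<r_*\}$ outside a compact subset of $\Nc$, and that its radius of convergence $r_\varphi$ is less than $r_*$. Then $r_\varphi<r_1$, and for all large $N$
\begin{equation}\label{tailest}
\sum_{n>N}n^{-1}|c_n|^2r_e^{2n}\ge(r_e/r_\varphi)^{2N}e^{-2\tau N}.
\end{equation}
\end{lemma}

\begin{proof}
Let $h(w)=\log(r_1/|w|)/\log(2r_1/r_e)$, and choose $b\in(0,1/4)$ with $h>4b$ on $K$. Since $K$ has zero length, it can be covered by finitely many small open disks $O_j$ with disjoint closures in the annulus. We take them so small that on each of them $h\ge4b$ and the oscillation of $\log|w|$ is at most $b\tau$.

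By Evans' theorem \cite[\S5.5]{Ra}, there is a probability measure $\nu$ on $K$ such that $p(w)=\int\log(2r_*/|w-\zeta|)\,d\nu(\zeta)$ equals $+\infty$ on $K$. This function is nonnegative on $|w|\le r_*$ and harmonic off $K$. Choose $M$ with $p\le bM$ on $\{|w|\le r_*\}\setminus\bigcup O_j$, and put $\Nc=\{p>M\}$.

Call $O_j$ \emph{singular} if $\varphi|_{\p O_j}$ has no continuous extension which is holomorphic in $O_j$. In the other disks we replace $\varphi$ by this extension. Since $r_\varphi<r_*$, some disk is singular. Hence $r_\varphi<r_1$, for otherwise the Taylor series would provide all the extensions. Let $r_0$ be the minimum of $|w|$ over the closed singular disks, attained on $\overline{O_1}$, say. Then $\varphi$ is holomorphic in $|w|<r_0$, so $r_0\le r_\varphi$.

Put $\varphi_N=\varphi-\sum_{n\le N}c_nw^n$ and $L=\{r_e/2<|w|<r_1,\ p<M\}$. On $\overline L$ we have
\begin{equation}\label{apriori}
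|\varphi_N(w)|\le Ce^{b\tau N}(|w|/r_0)^N .
\end{equation}
To see this, use $|c_n|\le Ce^{b\tau n/4}r_0^{-n}$. For $|w|\le r_0e^{-b\tau/2}$ sum the tail, and elsewhere bound $\varphi$ and the partial sum separately.

Suppose that \eqref{tailest} fails for infinitely many $N$. For these $N$, the Cauchy--Schwarz inequality gives $|\varphi_N|\le C\sqrt N(|w|/r_0)^Ne^{-\tau N}$ on $|w|=r_e/2$. The function
$$N^{-1}\log|\varphi_N|-\log(|w|/r_0)+\tau(h-p/M)$$
is subharmonic in $L$, and it is at most $b\tau+o(1)$ on $\p L$. Indeed, on $|w|=r_e/2$ the bound just obtained applies, and on the rest of $\p L$ we have \eqref{apriori} and $h\le p/M$. By the maximum principle,
$$N^{-1}\log|\varphi_N|\le b\tau+b\tau-3b\tau+o(1)\qquad\text{on }\p O_1 .$$
So a sequence of polynomials converges to $\varphi$ uniformly on $\p O_1$. This is impossible, since $O_1$ is singular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
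If $\lambda_{N+1}<\delta\le\lambda_N$, then
\begin{equation}\label{window}
\Ec_\delta\approx\sum_ne^{-d\,||n|-N|}|\gamma_n|^2 .
\end{equation}
If $|\gamma_n|^2\lesssim\lambda_n^{-s}$ with $0\le s<1$ and $s\ne\sigma$, then summing geometric series gives
\begin{equation}\label{upper}
\Ec_\delta\lesssim\delta^{-s},\qquad\Rc_\delta\lesssim1+\delta^{\sigma-s}.
\end{equation}
This applies to every $s\in(\alpha,1)$ other than $\sigma$. In particular, $\Rc_\delta$ is bounded when $\alpha<\sigma$. Now (iii) follows from \eqref{window} and Proposition \ref{compare}.

For (i), take $s=0$ in \eqref{upper}. If $\supp f\cap\overline U=\emptyset$, then $F$ has finite Dirichlet integral in $U$, so that $\gamma\in\ell^2$.

For (ii), note that $\Ec_\delta\ge|\gamma_n|^2/4$ when $\delta=\lambda_n$. Choose indices along which $|\gamma_n|\to\infty$ and $|\gamma_n|^2=\lambda_n^{-\alpha+o(1)}$. By \eqref{upper} with $s$ close to $\alpha$, we have $\Rc_\delta/\Ec_\delta\to0$ along the corresponding values of $\delta$. Proposition \ref{compare} gives weak CALR, and together with \eqref{upper} it gives the exponent.

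To prove (iv), let $r_e=e^{\rho_e}$ and $r_*=e^{\rho_*}$, and choose $r_1<r_*$ with $\Psi^{-1}(K)\subset\{|w|<r_1\}$. Put $\alpha_0=2d^{-1}\log(r_*/r_1)$ and fix $\tau>0$ with $2\tau/d<\min\{\sigma,\alpha_0\}$. Let $\Nc$ be the image under $\Psi$ of the neighborhood of $\Psi^{-1}(K)$ given by Lemma \ref{tail}.

The $\beta$-series in \eqref{Fexp} converges for all $\rho\ge\rho_e$. Subtracting it from $F\circ\Psi$ leaves a function $H$ which extends harmonically to $\{|w|<r_*\}$ off the preimage of $\supp f$. On this set $w\,\p_wH$ and $w\,\p_w\overline H$ are holomorphic, and their Taylor coefficients have moduli $(n/2\pi)^{1/2}|\gamma_{\pm n}|r_*^{-n}$. One of the two series has radius of convergence $r_*e^{-\alpha d/2}<r_*$. Lemma \ref{tail} shows that $\alpha>\alpha_0$ and that, for large $N$,
$$\sum_{|n|>N}\lambda_n|\gamma_n|^2\gtrsim\lambda_N^{1-\alpha}e^{-2\tau N}.$$
By \eqref{window}, $\Ec_\delta\gtrsim\delta^{-\alpha+2\tau/d}$ for \emph{all} small $\delta$. By \eqref{upper} and the choice of $\tau$, $\Rc_\delta/\Ec_\delta\to0$, and CALR takes place.

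Suppose now that $\supp f\subset\Nc$ and that $F|_\Omega$ extends harmonically to $U$. The extension agrees with $F$ off the images of the disks, because the remaining part of $U$ is connected. So it continues to an entire harmonic function which vanishes at infinity, and $F\equiv0$ in $\Omega$.

For (v), choose $0<s<\min\{\sigma,1/2\}$ and a smooth function $\chi\ge0$, not identically zero, supported in $(\rho_*-sd/2,\rho_*)$. With $n_k=4^k$, define
$$f\,dx=\chi(\rho)\sum_{k\ge1}e^{-\sqrt{n_k}}\cos n_k\omega\;d\rho\,d\omega .$$
The function
$$F+\sum_k\frac{e^{-\sqrt{n_k}}}{2n_k}\cos n_k\omega\int\chi(\rho')e^{-n_k|\rho-\rho'|}d\rho'$$
is harmonic, with finite Dirichlet integral, in $\rho_i<\rho<\rho_*$. Hence, up to an element of $\ell^2$, $\gamma$ is supported on the indices $\pm n_k$. There it tends to infinity and satisfies $|\gamma_n|^2\lesssim\lambda_n^{-s}$. So weak CALR takes place and $\Rc_\delta$ is bounded. For $N=2n_k$ the sum in \eqref{window} is at most a constant times
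$$1+ke^{-dn_k/2}+\sum_{j>k}e^{-(1/2-s)dn_j}.$$
Thus $E_\delta$ is bounded along $\delta=\lambda_{2n_k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{endpoint}]
(i) Let $B$ be the unbounded component of $\C\setminus\overline U$, and let $\chi\in C_c^\infty(B)$ equal $1$ near $\supp f$. Then $u=V_\delta-\chi F$ has finite Dirichlet integral and solves $\nabla\cdot\epsilon_\delta\nabla u=g$. Here $g=f-\Delta(\chi F)\in C_c^\infty(B)$ has mean zero and does not depend on $\delta$. Therefore
\begin{equation}\label{energy}
\int_\C\epsilon_\delta|\nabla u|^2=-\int_Bg\,\bar u .
\end{equation}
In the ring $\rho_\flat<\rho<\rho_*$ we have $u=V_\delta$. By \eqref{flux} and Lemma \ref{shell}, the contribution of this ring to the real part of \eqref{energy} is $\|Z\|^2-\|Y\|^2\ge0$. Elsewhere $\epsilon_\delta=1$. Hence Poincar\'e's inequality gives
$$\|\nabla u\|^2_{L^2(B)}\le\Big|\int_Bg\,\bar u\Big|\lesssim\|\nabla u\|_{L^2(B)}.$$
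So the right-hand side of \eqref{energy} is bounded, and its imaginary part is $E_\delta$.

(ii) Suppose that $E_\delta$ is bounded. As in \cite{Ng}, we compare the solutions at dyadic values of $\delta$. Let $Y_k$, $Z_k$ be the amplitudes for $\delta=2^{-k}$, $k\ge0$, and put $T_k=Z_k-JY_k$. By Lemma \ref{shell},
$$\|\lambda^{1/2}T_k\|\lesssim2^{-k/2},\qquad\|\lambda^{-1/2}Y_k\|\lesssim2^{k/2}.$$
Write $T_k'=T_k-T_{k+1}$, and similarly $Y_k'$ and $Z_k'$. The source cancels in these differences, so $\|Z_k'\|\le\|Y_k'\|$ by Lemma \ref{area}. Since $Z_k'=T_k'+JY_k'$, this gives
$$\|T_k'\|^2\le-2\Re\langle T_k',JY_k'\rangle\le2\|\lambda^{1/2}T_k'\|\,\|\lambda^{-1/2}Y_k'\|\lesssim1 .$$
By H\"older's inequality, $\|\lambda^sT_k'\|\lesssim2^{-ks}$ for $0<s\le1/2$. Summing over $k$, we see that $\lambda^sT_0$ is square summable for every $s>0$. The outer component of $T_0$ is $\gamma+X-Y^i$, with $X,Y^i\in\ell^2$. Hence $\alpha=0$, and $F$ extends to $U$.

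Finally, let the shell be equipotential and $\alpha>0$. Then $V_\delta-F$ has no growing modes, so $Z^e=\gamma$ and $\Ec_\delta\lesssim E_\delta$. From $Z^i=G_i(\tr\gamma+\rr Z^i)$ we get $\|Z^i\|\le3\|\tr\gamma\|$. Fix $0<s<\alpha$. There are infinitely many $n$ such that $\lambda_n^s|\gamma_n|^2\ge\lambda_m^s|\gamma_m|^2$ for all $|m|\le|n|$, and $|\gamma_n|\to\infty$ along them. For these $n$ and $\delta=\lambda_n$,
$$\|\tr\gamma\|^2\lesssim\sum_{|m|\le|n|}|\gamma_m|^2+\Ec_\delta\lesssim|\gamma_n|^2+\Ec_\delta\lesssim E_\delta,\qquad E_\delta\to\infty .$$
Thus $Y^i/\sqrt{E_\delta}=(\tr\gamma+\rr Z^i)/\sqrt{E_\delta}$ is bounded and tends to zero termwise, hence weakly. The same is then true of $Z^i=G_iY^i$ and of $Y^e=\rr\gamma+\tr Z^i$, after division by $\sqrt{E_\delta}$. The compactness of $\Kc$ yields \eqref{calr} along this sequence.
\end{proof}

\section{Failure of CALR on thicker shells}\label{sec5}

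We first show that the inner collar cannot be narrowed, even if the outer one is infinite.

\begin{theorem}\label{thick}
Let $\rho_e>3\rho_i>0$. There is an equipotential shell with these radii such that $\limsup_{\delta\to0}E_\delta=\infty$ for every source whose potential is not constant in $\Omega$.
\end{theorem}

\begin{proof}
Let $\mathcal C$ be the class of functions $\Phi(w)=w+O(1)$ which are univalent in a neighborhood of $\{|w|\ge1\}$. Fix $\Phi\in\mathcal C$ and $m\ge1$. We claim that for large $N$ there are $\Phi_N\in\mathcal C$ and a polynomial $P$ such that
\begin{equation}\label{faber}
P(\Phi_N(w))=w^N+N^{-1}w^{-m},
\end{equation}
and that $\Phi_N-\Phi\to0$ uniformly on $|w|\ge1$ as $N\to\infty$.

Choose $r<1$ such that $\Phi$ is univalent near $\{|w|\ge r^3\}$, and let $P$ be its $N$th Faber polynomial \cite{Po}. For $|w|\ge r^2$,
$$P(\Phi(w))-w^N=\frac1{2\pi i}\oint_{|v|=r^3}\frac{v^N\Phi'(v)\,dv}{\Phi(v)-\Phi(w)}=O(r^{3N}/|w|).$$
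So $P\circ\Phi=\chi^N$, where $\chi(w)-w\to0$ uniformly on $|w|\ge r^2$. By Rouch\'e's theorem, $\chi$ has a univalent inverse on $|w|>r$, and $\chi^{-1}(w)-w\to0$ uniformly there. On $|w|>1-1/N$, the function
$$\xi(w)=w(1+N^{-1}w^{-N-m})^{1/N}$$
satisfies $\xi-w=O(N^{-2})$ and $\xi'-1=O(N^{-1})$, so it is univalent. Now $\Phi_N=\Phi\circ\chi^{-1}\circ\xi$ proves the claim.

Starting from $\Phi(w)=w$, apply the claim repeatedly with pairs $(m_k,N_k)$, where $m_k$ takes each positive integer value infinitely often. If $N_k$ increases fast enough, the maps converge uniformly on $|w|\ge1$ to some $\Psi(w)=w+O(1)$, which is univalent in $|w|>1$ by Hurwitz's theorem. We can also ensure that each identity \eqref{faber} holds for $\Psi$, with an error of $C^1$ norm at most $e^{-N_k^2}$ on $|w|=e^{\rho_i}$.

Consider the shell defined by $\Psi$, and suppose that $E_\delta$ is bounded while $F$ is not constant in $\Omega$. By \eqref{flux}, some $\gamma_n$ is nonzero. Say $n=m>0$; for negative $n$, use $\overline P$ in place of $P$ below. Since the shell is equipotential, $Z^e=\gamma$. Lemma \ref{shell} gives
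$$Y^i_m=\tr_m\gamma_m+\rr_mZ^i_m\to\gamma_m\ne0\quad\text{as }\delta\to0,\qquad\|y\|+\|z\|\lesssim\delta^{-1/2}.$$
Take $N=N_k$ with $m_k=m$, and $\delta=\lambda_N$. Green's identity in $D$ for $V_\delta$ and the polynomial $P$ in \eqref{faber} reads
$$N^{1/2}e^{N\rho_i}z^i_{-N}=m^{1/2}N^{-1}e^{-m\rho_i}y^i_m+O(e^{-N^2}\delta^{-1/2}).$$
Hence $|z^i_{-N}|\gtrsim N^{-3/2}e^{-N\rho_i}$ for large $N$, and
$$E_\delta\gtrsim|Z^i_{-N}|^2=e^{Nd}|z^i_{-N}|^2\gtrsim N^{-3}e^{N(\rho_e-3\rho_i)}\to\infty .$$
This is a contradiction.
\end{proof}

In the second example the resonance is complete, as it is for a disk without a core \cite{NN}. Taking $q$ close to $1/2$, on either side, shows that neither width in C[0] can be reduced.

\begin{theorem}\label{wp}
Let $0<q<1$. There is a shell for which $\Psi$ is univalent on $\rho_i-(1-q)d<\rho<\rho_e+qd$, and for which weak CALR takes place for no source.
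\end{theorem}

\begin{proof}
Put $\zeta=\rho+i\omega$ and $x=\wp(\zeta)$, where $\wp$ is the Weierstrass function with periods $4d$ and $2\pi i$. This maps the cylinder $-2d<\rho<0$ conformally onto the complement of a segment and a ray, the ray being the image of $\rho=0$. Let $\rho_e=-qd$ and $\rho_i=\rho_e-d$. For $n\ge1$ define
$$u_n=\begin{cases}\cosh n\zeta&\text{outside }\Omega,\\ \cosh n(2\rho_e-\bar\zeta)&\text{in }\Sigma,\\ \cosh n(\zeta+2d)&\text{in }D.\end{cases}$$
The first expression is even about $\zeta=0$ and the last about $\zeta=-2d$. They are therefore holomorphic functions of $x$, across the slits and at infinity. Across each interface $u_n$ is continuous and its normal derivative changes sign. So $u_n$ and $\bar u_n$ are finite-energy solutions of $\nabla\cdot\epsilon_0\nabla u=0$.

If $F$ is constant in $\Omega$, then $V_\delta=F$ and $E_\delta=0$. Otherwise, by the same symmetry,
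$$F=c+\sum_{n\ge1}\big(A_n\cosh n(\zeta+2d)+B_n\cosh n(\bar\zeta+2d)\big)\quad\text{in }\Omega,$$
with some $A_n$ or $B_n$ nonzero. A direct computation gives
$$\int_\Sigma\nabla F\cdot\nabla u_n=2\pi n^2A_n\int_{\rho_i}^{\rho_e}\cosh2n(\rho-\rho_i)\,d\rho,$$
and the same with $\bar u_n$ and $B_n$. So $\int_\Sigma\nabla F\cdot\nabla\phi_0\ne0$ for some $\phi_0\in\{u_n,\bar u_n:n\ge1\}$.

The function $v_\delta=V_\delta-F$ satisfies
$$\int_\C\epsilon_\delta\nabla v_\delta\cdot\nabla\phi=(2-i\delta)\int_\Sigma\nabla F\cdot\nabla\phi$$
for all $\phi$ of finite energy. Take $\phi=\bar v_\delta$. The imaginary and real parts show that $\delta\nabla v_\delta$ is bounded in $L^2(\C)$, so $E_\delta\lesssim\delta^{-1}$. Every sequence $\delta\to0$ thus has a subsequence along which $\delta v_\delta$ converges to a solution $u$ of $\nabla\cdot\epsilon_0\nabla u=0$, weakly in energy and locally uniformly outside $\overline\Omega$. Taking $\phi=\phi_0$ gives
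$$i\int_\Sigma\nabla u\cdot\nabla\phi_0=2\int_\Sigma\nabla F\cdot\nabla\phi_0\ne0 .$$
Hence $u$ is not constant in $\Sigma$. By uniqueness for the Cauchy problem on $\p\Omega$, it is not constant outside $\Omega$ either. There are therefore arbitrarily remote points $x$ with $u(x)\ne0$, and at these points $|V_\delta(x)|/\sqrt{E_\delta}\gtrsim\delta^{-1/2}$ along the subsequence. So \eqref{calr} fails along every sequence.
\end{proof}

\end{document}
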